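\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal amenability of the free orthogonal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq3$, each standard generator $u_{ij}$ of the Wang algebra $A_o(n)$ generates a maximal abelian and maximal amenable subalgebra of the associated von Neumann algebra. We also compute the corresponding bimodule, and determine which rectangular corners of $u$ absorb amenable subalgebras. The proofs use a tridiagonal model for $u_{ij}$ on the whole $L^2$-space.
\end{abstract}

\maketitle

\section*{Introduction}

The free orthogonal quantum groups were constructed by Wang \cite{wan}, within the theory developed by Woronowicz \cite{wor}. They correspond to the following universal algebras:
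\[A_o(n)=C^*\left((u_{ij})_{i,j\leq n}\,\Big|\,u_{ij}=u_{ij}^*,\ uu^t=u^tu=1\right)\]
For $n\geq3$ the Haar state gives rise to a ${\rm II}_1$ factor $M$, as shown by Vaes and Vergnioux \cite{vve}. This factor has much in common with the free group factors, for instance strong solidity \cite{iso}, but it is not one of them \cite{bve}.

A free group factor has two classical abelian subalgebras. The generator subalgebra was proved to be maximal amenable by Popa \cite{pop}, and the radial one by Cameron, Fang, Ravichandran and White \cite{cfr}. Houdayer \cite{hou} later showed that the generator subalgebra contains every amenable subalgebra which meets it in a diffuse algebra.

Both subalgebras have analogues in $M$. The radial one is generated by $\chi=\sum u_{ii}$. Freslon and Vergnioux \cite{fve} proved that it is maximal abelian and mixing, and Vergnioux and Wang \cite{vwa} proved that it is maximal amenable for $n$ large enough.

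Much less is known about the generator subalgebra $A=W^*(u_{ij})$. Banica, Collins and Zinn-Justin \cite{bcz} computed the law of $u_{ij}$, and it follows that $A$ is diffuse. To our knowledge the position of $A$ inside $M$ has remained open, including the question of whether it is maximal abelian. The arguments for free groups do not apply, because they rest on a free product decomposition.

In this paper we settle the problem for all $n\geq3$. We prove that, for any von Neumann subalgebra $N\subset M$:
\[N\mbox{ amenable},\quad N\cap A\mbox{ diffuse}\quad\Longrightarrow\quad N\subset A\]
In particular $A$ is maximal abelian and maximal amenable. More generally, the algebra generated by an $m\times m'$ corner of $u$ has this absorption property if and only if $m,m'\neq n-1$. We also obtain the following isomorphism of $A$-bimodules:
\[L^2(M)\ominus L^2(A)\simeq\left(L^2(A)\otimes L^2(A)\right)^{\oplus\infty}\]
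The algebras $W^*(u_{ij})$ are pairwise not unitarily conjugate, and none of them is unitarily conjugate to the radial subalgebra.

The method has a parallel in \cite{bcz}. The moments of $u_{ij}$ are evaluations of Temperley--Lieb diagrams, so they see $n$ only as a loop parameter, and can be read off a tridiagonal model over $SU_2^q$. Here we apply the Jones--Wenzl recursion on all of $L^2(M)$. The action of a row of $u$ then splits into the tridiagonal blocks of the $SU_2^q$ model, each repeated an exponentially large number of times. These multiplicities give one norm estimate, and the relation behind the blocks gives a second one. Absorption follows from the two estimates by the central state argument of Boutonnet and Carderi \cite{bca}, in the form given to it by Ozawa \cite{oza} and by Boutonnet and Houdayer \cite{bho}.

Section 1 collects the diagram calculus that we need, and section 2 sets up the model. The two estimates are in section 3, and the main results are in sections 4--5. We close with some remarks and a check on moments, in sections 6--7.

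\section{Coefficients and diagrams}

We begin by describing the left action of $A_o(n)$ on its $L^2$-space. Throughout the paper $n\geq3$, and $q\in(0,1)$ is given by $q+q^{-1}=n$. This is the opposite of the parameter used in \cite{bcz}. We put:
\[[k]=\frac{q^{-k}-q^k}{q^{-1}-q},\qquad d_k=[k+1],\qquad\lambda_k=\frac{[k]}{[k+1]}\]
We have $1\leq q^kd_k\leq(1-q^2)^{-1}$ and $[b]/[a+b]\leq q^a$. The numbers $\lambda_k$ increase to $q$, with $\lambda_1=1/n$. The letter $K$ denotes constants which depend only on $n$, and on any polynomials that have been fixed.

\begin{definition}
We denote by $\mathcal A\subset A_o(n)$ the algebra generated by the $u_{ij}$, by $h$ the Haar state, which is a trace, and by $M$ the von Neumann algebra generated by $\mathcal A$ in the GNS representation of $h$.
\end{definition}

The maps $u\to gug'$ with $g,g'\in O_n$, and the map $u\to u^t$, define trace-preserving automorphisms of $M$. We will use the following part of Theorem 5.3 in \cite{bcz}.

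\begin{theorem}\label{law}
The law $\mu$ of $u_{ij}$ is absolutely continuous with respect to the Lebesgue measure, and its support is $I=[-2/\sqrt{n+2},2/\sqrt{n+2}]$.
\end{theorem}

Let $V=\mathbb C^n$ and $t=\sum e_i\otimes e_i$. We denote by $t_j^*:V^{\otimes k}\to V^{\otimes(k-2)}$ the contraction of the legs $j,j+1$, by $H_k\subset V^{\otimes k}$ the joint kernel of these maps, and by $p_k$ the projection onto $H_k$. This is the Jones--Wenzl projection. We have $H_{k+l}\subset H_k\otimes H_l$. For $\xi,\eta\in H_k$ we set:
\[u(\xi\otimes\eta)=\sum\xi_{i_1\ldots i_k}\eta_{j_1\ldots j_k}u_{i_1j_1}\ldots u_{i_kj_k}\]
With $\xi^\sharp_{i_1\ldots i_k}=\overline{\xi_{i_k\ldots i_1}}$, we have $u(\xi\otimes\eta)^*=u(\xi^\sharp\otimes\eta^\sharp)$.

The following facts are standard. The first is from \cite{ba1}, the second is from \cite{fkh}, and the other two can be found in \cite{kli}.

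\begin{theorem}\label{standard}
We have $\dim H_k=d_k$, and the following hold.
\begin{enumerate}
\item $\mathcal A$ is the orthogonal direct sum of the spaces $u(H_k\otimes H_k)$, and on the $k$-th summand we have $\|u(\omega)\|_2^2=\|\omega\|^2/d_k$.
\item The projections $p_k$ satisfy the recursion
\[p_k=(1\otimes p_{k-1})\left(1+\sum_{j=1}^{k-1}(-1)^j\frac{[k-j]}{[k]}\,(t\otimes1)t_j^*\right)\]
\item The partial trace of $p_k$ over its last $k-j$ legs is $(d_k/d_j)p_j$.
\item For $j\leq\min(k,l)$, let $T_j:H_l\otimes H_k\to H_{k+l-2j}$ be the contraction of $j$ nested pairs of legs at the junction, followed by $p_{k+l-2j}$. Then $\sum_j\kappa_jT_j^*T_j=1$, where
\[\kappa_j=\frac{[k]!\,[l]!\,[k+l-2j+1]!}{[k+l-j+1]!\,[k-j]!\,[l-j]!\,[j]!}\]
\end{enumerate}
\end{theorem}

Write $[k]!=q^{-k(k-1)/2}(1-q^2)^{-k}\prod_{r\leq k}(1-q^{2r})$. The products on the right lie between two positive constants, and collecting the other factors gives $\kappa_j\leq Kq^j$.

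\begin{definition}
Let $\mathcal F=\bigoplus_kH_k$. For a real vector $e$ we define $L_e\zeta=p_{k+1}(e\otimes\zeta)$ for $\zeta\in H_k$, and we write $L_i=L_{e_i}$. For $\xi\in H_l$ and $0\leq j\leq l$ we set:
\[W_j(\xi)=\sum\xi_{i_1\ldots i_l}L_{i_1}\ldots L_{i_{l-j}}L^*_{i_{l-j+1}}\ldots L^*_{i_l}\]
\end{definition}

The operator $L_e^*$ contracts the first leg with $e$. Thus $\sum_iL_iL_i^*=1$ on $H_k$ for $k\geq1$. On $H_k$ we have
\begin{equation}\label{hat}
W_j(\xi)=p_{k+l-2j}(\hat\xi\otimes1)
\end{equation}
where $\hat\xi:V^{\otimes j}\to V^{\otimes(l-j)}$ is a matrix with Hilbert--Schmidt norm $\|\xi\|$. In particular $\|W_j(\xi)\|\leq\|\xi\|$. We also have $W_j(\xi)^*=W_{l-j}(\xi^\sharp)$.

We identify $L^2(M)$ with the subspace $\bigoplus_kH_k\otimes H_k$ of $\mathcal F\otimes\mathcal F$, via $u(\omega)\to\omega/\sqrt{d_k}$. In both spaces the index $k$ is called the level. A level function is a bounded operator acting by a scalar at each level, and $\Lambda$ denotes the level function given by the $\lambda_k$. Moving a level function across some $L_e$ or $L_e^*$ replaces it by another one, of no larger norm.

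\begin{proposition}\label{mult}
For $\xi,\eta\in H_l$, the action of $u(\xi\otimes\eta)$ on $L^2(M)$ is given by
\[u(\xi\otimes\eta)=\sum_{j=0}^l\left(W_j(\xi)\otimes W_j(\eta)\right)D_{l,j}\]
where the $D_{l,j}$ are level functions with $\|D_{l,j}\|\leq Kq^{l/2}$. In particular we have $u_{ij}=X_{ij}+X_{ij}^*$, where $X_{ij}=\Lambda^{1/2}(L_i\otimes L_j)$.
\end{proposition}

\begin{proof}
The maps $T_j$ are intertwiners with real entries, and $T_j(\xi\otimes\xi')=W_j(\xi)\xi'$. Thus for $\xi',\eta'\in H_k$, Theorem \ref{standard} (4) gives:
\[u(\xi\otimes\eta)\,u(\xi'\otimes\eta')=\sum_j\kappa_j\,u\left(W_j(\xi)\xi'\otimes W_j(\eta)\eta'\right)\]
So at level $k\geq j$ the value of $D_{l,j}$ is $\kappa_j(d_k/d_{k+l-2j})^{1/2}\leq Kq^jq^{l/2-j}$. For $l=1$ we have $\kappa_0=1$ and $\kappa_1=\lambda_k$, which gives the last assertion.
\end{proof}

Observe that the product of two elements of levels $k$ and $l$ has components only at levels between $|k-l|$ and $k+l$.

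\begin{proposition}\label{comm}
For a real vector $e$, for $\xi\in H_l$ and for $0\leq j<l$, we have
\[L_e^*W_j(\xi)=W_j(L_e^*\xi)+DL_eW_{j+1}(\xi)\]
where $D$ is a level function depending only on $q,l,j$, with $\|D\|\leq q^{l-j}$. In particular, for real vectors $e,f$:
\begin{equation}\label{basic}
L_e^*L_f=\langle e,f\rangle-\Lambda L_eL_f^*
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi'\in H_k$ with $k\geq j$, and put $a=l-j$ and $b=k-j$. The vector $\zeta=(\hat\xi\otimes1)\xi'$ belongs to $H_a\otimes H_b$, so it is killed by all contractions except possibly $t_a^*$. By Theorem \ref{standard} (2):
\[W_j(\xi)\xi'=(1\otimes p_{a+b-1})\left(\zeta+(-1)^a\frac{[b]}{[a+b]}\,t\otimes t_a^*\zeta\right)\]
Now contract the first leg with $e$. The first term gives $W_j(L_e^*\xi)\xi'$. Since $(e^*\otimes1)t=e$, the second one gives $L_eW_{j+1}(\xi)\xi'$, times a coefficient of modulus at most $q^a$. The case $l=1$, $j=0$ is \eqref{basic}.
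\end{proof}

Relation \eqref{basic} is known from the theory of Temperley--Lieb subproduct systems, see \cite{hne}.

\section{The tridiagonal model}

Relation \eqref{basic} involves $n$ only through $q$. We use this to decompose the action of several rows of $u$ into universal tridiagonal blocks.

We fix a subspace $E\subset\mathbb R^n$ of dimension $m$, with $1\leq m\leq n-2$. After a rotation we may assume that it is spanned by $e_1,\ldots,e_m$. The bound on $m$ gives:
\begin{equation}\label{qm}
qm\leq q(n-2)=(1-q)^2
\end{equation}
For a word $\alpha=i_1\ldots i_a$ in the letters $1,\ldots,m$, we write $L_\alpha=L_{i_1}\ldots L_{i_a}$ and $|\alpha|=a$.

\begin{definition}
Let $\mathcal K\subset\mathcal F$ be the joint kernel of $L_1^*,\ldots,L_m^*$, and let $\mathcal K_s=\mathcal K\cap H_s$.
\begin{enumerate}
\item $P_a$ is the projection onto the closed span of the $L_\alpha\mathcal K$ with $|\alpha|=a$.
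\item The $s$-th sector is the closed span of the $L_\alpha\mathcal K_s$, for all words $\alpha$.
\end{enumerate}
\end{definition}

The $P_a$ preserve the levels. We set $P_{-1}=0$ and $Q_a=\sum_{b\geq a}P_b$.

\begin{theorem}\label{model}
The space $\mathcal F$ has the following structure.
\begin{enumerate}
\item The $P_a$ are pairwise orthogonal, with sum $1$. For $i\leq m$ we have $L_iP_a=P_{a+1}L_i$.
\item For $\zeta,\zeta'\in\mathcal K_s$ we have $\langle L_\alpha\zeta,L_\beta\zeta'\rangle=g_s(\alpha,\beta)\langle\zeta,\zeta'\rangle$, where $g_s(\alpha,\beta)$ depends only on $q,s,\alpha,\beta$. Distinct sectors are orthogonal.
\item Any level-preserving unitary of $\mathcal K$ extends to a level-preserving unitary of $\mathcal F$ which commutes with $L_1,\ldots,L_m$.
\item The row $\mathbf L=(L_1,\ldots,L_m)$ satisfies $\mathbf L^*\mathbf L\geq1-qm$, and maps $(Q_a\mathcal F)^m$ onto $Q_{a+1}\mathcal F$.
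\item $\dim\mathcal K_s\geq(1-qm)d_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta\in\mathcal K_s$ and $i\leq m$. By \eqref{basic} and induction on $|\beta|$, the vector $L_i^*L_\beta\zeta$ is a linear combination of vectors $L_\gamma\zeta$ with $|\gamma|=|\beta|-1$. The coefficients depend only on $q,s,i,\beta$.

Iterating this, we see that $L_\alpha\mathcal K\perp L_\beta\mathcal K$ when $|\alpha|\neq|\beta|$, and we get the formula in (2). When $|\alpha|=|\beta|$ and $s\neq s'$, the spaces $L_\alpha\mathcal K_s$ and $L_\beta\mathcal K_{s'}$ lie at different levels. This proves (2).

The orthogonal complement of $\mathcal K_k$ in $H_k$ is $\sum_{i\leq m}L_iH_{k-1}$. By induction on $k$, the vectors $L_\alpha\zeta$ therefore span each $H_k$, and (1) follows. The same description gives $\dim\mathcal K_s\geq d_s-md_{s-1}$, and this implies (5) because $d_{s-1}\leq qd_s$.

For (3), the map $L_\alpha\zeta\to L_\alpha U\zeta$ is well defined and unitary, by (2).

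Finally, let $\mathbf C$ be the column with entries $L_1,\ldots,L_m$. Then $\|\mathbf C\|^2\leq m$, and \eqref{basic} reads $\mathbf L^*\mathbf L=1-\Lambda\mathbf C\mathbf C^*$. This gives the inequality in (4). In particular $\mathbf L$ maps closed subspaces to closed subspaces, and the last assertion follows from (1).
\end{proof}

For a single row, the blocks are those of the two-dimensional model used in \cite{bcz}.

\begin{proposition}\label{su}
Let $m=1$ and $L=L_1$. Define $\mu_{s,0}=1$ and $\mu_{s,a}=1-\lambda_{s+a}\mu_{s,a-1}$.
\begin{enumerate}
\item On the $s$-th sector, $L$ is a multiple of the weighted shift $S_s$ with weights $\mu_{s,a}^{1/2}$. The multiplicity is $d_s-d_{s-1}$.
\item $\mu_{s,a}\to1/(1+q)$ as $a\to\infty$, uniformly in $s$.
\item The same construction for $SU_2^{-q}$ gives $\bigoplus_sS_s$, with multiplicities one.
\end{enumerate}
\end{proposition}

\begin{proof}
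By \eqref{basic} and induction, $L^*L$ acts on $L^a\mathcal K_s$ as the scalar $\mu_{s,a}$. Since $L$ is injective, $\dim\mathcal K_s=d_s-d_{s-1}$. This proves (1). With $\ell=1/(1+q)$, assertion (2) follows from:
\[|\mu_{s,a}-\ell|\leq q|\mu_{s,a-1}-\ell|+|\lambda_{s+a}-q|\]
For (3), we replace $V,t,e_1$ by the following data:
\[\mathbb C^2,\qquad t=q^{-1/2}e_1\otimes e_2+q^{1/2}e_2\otimes e_1,\qquad e=\frac{q^{1/2}e_1+e_2}{\sqrt{1+q}}\]
This $t$ satisfies the Temperley--Lieb relations with the same loop parameter $n$, and $e$ is a unit vector with $(e^*\otimes1)t=e$. So the proof of \eqref{basic} applies to $L_e$. Here $\dim H_k=k+1$, so each $\mathcal K_s$ is a line.
\end{proof}

We now return to $L^2(M)$, where $P_a$ and $Q_a$ act on the first tensor factor. By Proposition \ref{mult}, each $u_{ij}$ with $i\leq m$ preserves the sectors, commutes with the unitaries in Theorem \ref{model} (3), and is block tridiagonal:
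\begin{equation}\label{tri}
u_{ij}P_a=(P_{a+1}+P_{a-1})u_{ij}P_a
\end{equation}
Thus a polynomial of degree $r$ in these variables maps the range of $Q_{a+r}$ into the range of $Q_a$.

\begin{definition}
For arbitrary subspaces $E,F\subset\mathbb R^n$, let $\mathcal A_{E,F}$ and $M_{E,F}$ be the unital algebra and the von Neumann algebra generated by the $u(e\otimes f)$ with $e\in E$, $f\in F$. Let $\mathbb E_{E,F}$ be the trace-preserving conditional expectation onto $M_{E,F}$. The second index is omitted when $F=\mathbb R^n$.
\end{definition}

\begin{proposition}\label{corner}
Let $H_k^E$ be the complex span of $p_k(E^{\otimes k})$. Then:
\[\mathcal A_{E,F}=\bigoplus_ku(H_k^E\otimes H_k^F)\]
In particular $\mathbb E_{E,F}(\mathcal A)=\mathcal A_{E,F}$, and $\mathbb E_{E,F}=\mathbb E_{\mathbb R^n,F}\,\mathbb E_{E,\mathbb R^n}$, and $M_{E,F}=M_{E,\mathbb R^n}\cap M_{\mathbb R^n,F}$.
\end{proposition}

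\begin{proof}
By \eqref{basic}, the space $\bigoplus_kH_k^E$ is stable under $L_e$ and $L_e^*$ for $e\in E$, and similarly for $F$. So the right-hand side contains $1$ and is stable under the generators, hence it contains $\mathcal A_{E,F}$.

Conversely, a product of $k$ generators has no component above level $k$, and the level $k$ components of such products span $u(H_k^E\otimes H_k^F)$. The reverse inclusion follows by induction on $k$. The other assertions are immediate from the formula.
\end{proof}

\section{Two estimates}

We keep the assumption $1\leq\dim E\leq n-2$. Our aim here is to show that weakly small elements of $M_E$ move the range of $P_a$ away from itself, and that elements orthogonal to $M_E$ do the same to the range of $Q_a$, for $a$ large.

The first estimate comes from the multiplicities in the model.

\begin{proposition}\label{first}
Let $c\in M_E$, with level components $c_l$. Then:
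\[\|P_0cP_0\|\leq K\sum_lq^{l/4}\|c_l\|_2\]
\end{proposition}

\begin{proof}
A matrix coefficient of $c$ between two elements of $\mathcal A$ involves only finitely many $c_l$. So we may assume that $c=u(\omega)$, with $\omega\in H_l^E\otimes H_l$.

By Theorem \ref{model} (3), the operator $P_0cP_0$ commutes with $U\otimes1$, for any level-preserving unitary $U$ of $\mathcal K$. Thus it preserves each space $\mathcal K_s\otimes H_s$, and acts there as $1\otimes Y_s$. We can recover $Y_s$ by applying the normalized trace of $\mathcal K_s$.

In Proposition \ref{mult}, only the term with $l=2j$ preserves the levels, and it vanishes at levels $s<j$. So we may assume that $l=2j$ and $s\geq j$. We then have
\[Y_s=D_{l,j}(s)\,W_j\big((\varphi\otimes{\rm id})\omega\big),\qquad\varphi(\xi)={\rm Tr}\big(\rho\,W_j(\xi)\big)\]
where $\rho$ is the projection onto $\mathcal K_s$, divided by its dimension.

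By \eqref{hat} we have $\varphi(\xi)={\rm Tr}(\rho'\hat\xi)$, where $\rho'$ is the partial trace of $\rho$ over the last $s-j$ legs. Theorem \ref{model} (5) and Theorem \ref{standard} (3) give:
\[\rho\leq\frac{p_s}{(1-qm)d_s},\qquad\rho'\leq\frac{p_j}{(1-qm)d_j}\]
Since $\rho'$ is positive and has trace $1$, we get $\|\varphi\|^2\leq{\rm Tr}(\rho'^2)\leq Kq^j$. Therefore:
\[\|Y_s\|\leq Kq^{l/2}q^{l/4}\|\omega\|=Kq^{l/2}q^{l/4}\sqrt{d_l}\,\|c\|_2\]
As $q^ld_l$ is bounded, this gives the result.
\end{proof}

\begin{theorem}\label{weak}
If $(v_i)$ is a bounded sequence in $M_E$ which tends weakly to $0$, then $\|P_av_iP_a\|\to0$ for every $a$.
\end{theorem}

\begin{proof}
The levels are finite dimensional, so each level component of $v_i$ tends to $0$ in $L^2$. For $a=0$ the result follows from Proposition \ref{first}, by dominated convergence.

Let $\mathcal J$ be the set of finite sums of operators $cP_0Z$, with $c\in\mathcal A_E$ and $Z\in B(L^2(M))$. This is a right ideal, stable under left multiplication by $\mathcal A_E$. We claim that it contains all the $P_a$.

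Assume that $P_0,\ldots,P_a\in\mathcal J$. For $i\leq m$, formula \eqref{tri} shows that $X_{ij}P_a=u_{ij}P_a-P_{a-1}u_{ij}P_a$ belongs to $\mathcal J$. Thus $\mathcal J$ contains:
\[\sum_{i\leq m}\sum_{j\leq n}X_{ij}P_aX_{ij}^*=\Lambda(\mathbf L\mathbf L^*\otimes1)P_{a+1}\geq\frac{1-qm}{n}\,P_{a+1}\]
This operator is invertible on the range of $P_{a+1}$, and vanishes on its orthogonal complement. So $P_{a+1}\in\mathcal J$, which proves the claim.

Now write $P_a=\sum_rc_rP_0Z_r$. Then:
\[P_av_iP_a=\sum_{r,r'}Z_r^*\,P_0(c_r^*v_ic_{r'})P_0\,Z_{r'}\]
The sequences $c_r^*v_ic_{r'}$ tend weakly to $0$, so the case $a=0$ applies.
\end{proof}

For the second estimate we allow a second subspace $E'$ of dimension $m$, with corresponding projections $Q_a'$. We put:
\[H_l^\circ=\left\{\xi\in H_l\,\Big|\,L_e^*\xi=0\ \ \forall e\in E,\quad L_{e'}^*\xi^\sharp=0\ \ \forall e'\in E'\right\}\]
These spaces play the role of the generating vectors in R\u adulescu's analysis of the radial subalgebra \cite{rad}, and in its quantum version \cite{vwa}.

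\begin{proposition}\label{second}
For $l\geq1$, $\xi\in H_l^\circ$ and $0\leq j\leq l$, we have:
\[\|Q_aW_j(\xi)Q_a'\|\leq2^{-\lfloor a/2\rfloor}\|\xi\|\]
\end{proposition}

\begin{proof}
Write $W_j=W_j(\xi)$, and let $e\in E$ and $e'\in E'$. We apply Proposition \ref{comm} to $\xi$, and also to $\xi^\sharp$, taking adjoints in the second case. This gives
\begin{align*}
L_e^*W_j&=D_1L_eW_{j+1}&&\mbox{for }j<l\\
W_jL_{e'}&=D_2W_{j-1}L_{e'}^*&&\mbox{for }j>0
\end{align*}
where $\|D_1\|\leq q^{l-j}$ and $\|D_2\|\leq q^j$. If $j<l$ we use the first relation and then the second one. If $j=l$ we use them in the other order. In both cases we obtain
\begin{equation}\label{flip}
L_e^*W_jL_{e'}=DL_eW_jL_{e'}^*
\end{equation}
where $D$ is a real level function, independent of $e,e'$, with $\|D\|\leq q^{l+1}\leq q^2$.

Let $a\geq2$, and take unit vectors $\zeta\in Q_a\mathcal F$ and $\zeta'\in Q_a'\mathcal F$. Let $L_i'$ be the operators associated to an orthonormal basis of $E'$. By Theorem \ref{model} (4) we can write
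\[\zeta=\sum_{i\leq m}L_i\zeta_i,\qquad\zeta'=\sum_{i\leq m}L_i'\zeta_i'\]
with $\zeta_i\in Q_{a-1}\mathcal F$ and $\zeta_i'\in Q_{a-1}'\mathcal F$, and with $\sum\|\zeta_i\|^2$ and $\sum\|\zeta_i'\|^2$ at most $(1-qm)^{-1}$. By \eqref{flip}:
\[\langle\zeta,W_j\zeta'\rangle=\Big\langle\sum_iL_i^*D\zeta_i,\ W_j\sum_iL_i'^*\zeta_i'\Big\rangle\]
The two sums belong to $Q_{a-2}\mathcal F$ and $Q_{a-2}'\mathcal F$. By the Cauchy--Schwarz inequality:
\[\|Q_aW_jQ_a'\|\leq\frac{q^2m}{1-qm}\,\|Q_{a-2}W_jQ_{a-2}'\|\]
By \eqref{qm} the constant is at most $(1-q)^2/(2-q)<1/2$. The result follows by iteration.
\end{proof}

\begin{theorem}\label{far}
For any $y\in\mathcal A$ there is an element $y_0$ in the span of $\mathcal A_E\mathcal A_{E'}$ such that, for all $a$:
\[\|Q_a(y-y_0)Q_a'\|\leq K2^{-a/2}\]
When $E=E'$ we can take $y_0=\mathbb E_E(y)$.
\end{theorem}

\begin{proof}
We claim that $\mathcal A$ is spanned by the elements $c\,u(\xi\otimes\eta)\,c'$ with $c\in\mathcal A_E$, $c'\in\mathcal A_{E'}$, $\xi\in H_l^\circ$, $\eta\in H_l$ and $l\geq0$.

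We argue by induction on the level $l$. The orthogonal complement of $H_l^\circ$ in $H_l$ is spanned by the vectors $L_e\xi'$ and $(L_{e'}\xi')^\sharp$, with $\xi'\in H_{l-1}$. Since $\eta=\sum_jL_jL_j^*\eta$, we have, modulo lower levels:
\[u(L_e\xi'\otimes\eta)=\sum_ju(e\otimes e_j)\,u(\xi'\otimes L_j^*\eta)\]
So the induction hypothesis applies to the vectors of the first type. The second type is handled by taking adjoints, and this proves the claim.

Decompose $y$ in this way, and let $y_0$ be the sum of the terms with $l=0$. Consider a term with $l\geq1$, and let $r$ bound the degrees of $c,c'$. By \eqref{tri}, for $a\geq r$:
\[\|Q_a\,c\,u(\xi\otimes\eta)\,c'\,Q_a'\|\leq\|c\|\,\|c'\|\,\|Q_{a-r}u(\xi\otimes\eta)Q_{a-r}'\|\]
Propositions \ref{mult} and \ref{second} bound this by $K2^{-a/2}$.

Finally, for $l\geq1$ we have $H_l^\circ\perp H_l^E$, so $\mathbb E_E(u(\xi\otimes\eta))=0$. When $E=E'$, the bimodule property of $\mathbb E_E$ then gives $\mathbb E_E(y)=y_0$.
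\end{proof}

\section{Amenable subalgebras}

We are ready for the main results. Recall that a von Neumann subalgebra $N\subset M$ is amenable when there is a conditional expectation from $B(L^2(N))$ onto $N$.

\begin{definition}
A von Neumann subalgebra $B\subset M$ is called absorbing if it contains every amenable von Neumann subalgebra $N\subset M$ such that $N\cap B$ is diffuse.
\end{definition}

\begin{theorem}\label{rows}
If $1\leq\dim E\leq n-2$, then $M_E$ is absorbing.
\end{theorem}

\begin{proof}
Let $N$ be amenable, with $N\cap M_E$ diffuse. We follow the strategy of \cite{bca}, \cite{oza}, \cite{bho}.

{\bf Step 1.} Let $\Psi$ be a conditional expectation from $B(L^2(N))$ onto $N$, and let $e_N$ be the projection of $L^2(M)$ onto $L^2(N)$. We define a state on $B(L^2(M))$ by:
\[\phi(T)=h\big(\Psi(e_NTe_N)\big)\]
Its restriction to $M$ is $h$, and we have $\phi(yTy^*)=\phi(T)$ for every unitary $y\in N$.

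{\bf Step 2.} We show that $\phi(P_a)=0$ for all $a$. Since $N\cap M_E$ is diffuse, it contains a Haar unitary $v$, and $v^i\to0$ weakly as $|i|\to\infty$. Given $\varepsilon>0$, Theorem \ref{weak} provides $g$ such that $\|P_av^iP_a\|\leq\varepsilon$ whenever $|i|\geq g$.

The projections $R_i=v^{gi}P_av^{-gi}$ then satisfy $\|R_iR_j\|\leq\varepsilon$ for $i\neq j$. Thus, for any $r$:
\[r\phi(P_a)=\phi(R_1+\ldots+R_r)\leq\|R_1+\ldots+R_r\|\leq1+r\varepsilon\]
Letting $r\to\infty$ and then $\varepsilon\to0$, we get $\phi(P_a)=0$. As $1-Q_a$ is a finite sum of such projections, we have $\phi(Q_a)=1$ for all $a$.

{\bf Step 3.} Consider the GNS representation of $\phi$, with cyclic vector $\Omega$. We have $Q_a\Omega=\Omega$ for all $a$, and $\|z\Omega\|=\|z\|_2$ for $z\in M$.

Let $y\in N$ be a unitary. Then $\phi(y^*Q_ay)=1$, so $Q_ay\Omega=y\Omega$. Let $z\in\mathcal A$, and put $c=\mathbb E_E(z)\in\mathcal A_E$. If $c$ has degree $r$, then $cQ_{a+r}=Q_acQ_{a+r}$ by \eqref{tri}, and so $Q_ac\Omega=c\Omega$. We obtain:
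\begin{align*}
\|y-c\|_2&=\|Q_a(y-c)\Omega\|\\
&\leq\|Q_a(y-z)\Omega\|+\|Q_a(z-c)Q_a\Omega\|\\
&\leq\|y-z\|_2+\|Q_a(z-c)Q_a\|
\end{align*}
By Theorem \ref{far}, the last term tends to $0$ as $a\to\infty$. Since $\|y-z\|_2$ can be made arbitrarily small, $y$ belongs to the $L^2$-closure of $M_E$, and hence to $M_E$. Thus $N\subset M_E$.
\end{proof}

Combining rows and columns gives a complete answer for corners.

\begin{theorem}\label{corners}
For $1\leq m,m'\leq n$, the algebra $W^*(u_{ij}\,|\,i\leq m,\,j\leq m')$ is absorbing if and only if $m\neq n-1$ and $m'\neq n-1$.
\end{theorem}

\begin{proof}
By Proposition \ref{corner}, this algebra is the intersection of the algebra generated by the first $m$ rows and the algebra generated by the first $m'$ columns.

Assume that $m,m'\neq n-1$. Each of these two algebras is either $M$ itself, or is absorbing by Theorem \ref{rows} and the symmetry $u\to u^t$. An amenable algebra which meets their intersection in a diffuse algebra also meets each of them in a diffuse algebra, so it is contained in both.

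Assume now that $m=n-1$. The corner algebra contains $u_{n1}^2=1-\sum_{i<n}u_{i1}^2$, which generates a diffuse algebra by Theorem \ref{law}. It does not contain $u_{n1}$, because it is fixed by the automorphism which changes the sign of the last row. So $W^*(u_{n1})$ is not absorbed. The case $m'=n-1$ is symmetric.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq3$, the algebra $A=W^*(u_{ij})$ is absorbing. In particular it is maximal amenable, maximal abelian and singular in $M$.
\end{theorem}

\begin{proof}
By symmetry we may take $i=j=1$, and then the first assertion is the case $m=m'=1$ of Theorem \ref{corners}. Since $A$ is diffuse by Theorem \ref{law}, any amenable subalgebra containing $A$ equals $A$.

If a unitary $y\in M$ normalizes $A$, and in particular if it commutes with $A$, then $W^*(A,y)$ is amenable. Hence $y\in A$.
\end{proof}

\section{Some applications}

The second estimate also determines the bimodule associated to $A=W^*(x)$, where $x=u_{11}$. We take $E=\mathbb Re_1$.

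Let $\pi_k\in L^2(M)$ be the normalization of $L^k1\otimes L^k1$. By Propositions \ref{mult} and \ref{su}:
\begin{equation}\label{jacobi}
x\pi_k=b_k\pi_{k+1}+b_{k-1}\pi_{k-1},\qquad b_k=\sqrt{\lambda_{k+1}}\,\mu_{0,k}
\end{equation}
Thus the $\pi_k$ are the orthonormal polynomials of the law $\mu$, evaluated at $x$. These polynomials were studied in \cite{dfw}. We have $b_k\to\sqrt q/(1+q)=1/\sqrt{n+2}$, in agreement with Theorem \ref{law}.

Let $y,z\in\mathcal A$ have degree at most $r$. Then $z$ lies in the sectors $s\leq r$, and so does $\pi_kz$. Since $\pi_kz$ has components only at levels $\geq k-r$, it belongs to the range of $Q_{k-2r}$, for $k\geq2r$. Also, $\pi_l$ belongs to the range of $Q_l$, and $\|\pi_kz\|_2\leq\|z\|$. We get:
\begin{equation}\label{band}
|\langle\pi_kz,y\pi_l\rangle|\leq\|z\|\,\|Q_ayQ_a\|,\qquad a=\min(k-2r,l)
\end{equation}
By comparing levels, the left-hand side vanishes unless $|k-l|\leq2r$.

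\begin{theorem}
As an $A$-bimodule, $L^2(M)\ominus L^2(A)$ is isomorphic to the direct sum of countably infinitely many copies of $L^2(A)\otimes L^2(A)$. In particular the Puk\'anszky invariant of $A$ is $\{\infty\}$.
\end{theorem}

\begin{proof}
Let $y\in\mathcal A$ be nonzero and orthogonal to $A$. Let $\nu$ be the joint spectral measure, in the vector $y$, of the left and right multiplications by $x$. We put:
\[c_{kl}=\int\pi_k(s)\pi_l(s')\,d\nu(s,s')=\langle\pi_ky,y\pi_l\rangle\]

Write $y=y_1+y_2$, with $y_2=\mathbb E_E(y)$. Then $y_1$ is orthogonal to the algebra of the first row. By Proposition \ref{corner}, $y_2$ is orthogonal to the algebra of the first column. We apply \eqref{band} and Theorem \ref{far} to $\langle\pi_ky,y_1\pi_l\rangle$, and their transposed versions to $\langle\pi_ky,y_2\pi_l\rangle$. This gives:
\[|c_{kl}|\leq K2^{-(k+l)/4}\]

The transfer matrices of the recurrence \eqref{jacobi} converge, locally uniformly in the variable $s\in\mathbb C$, to:
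\[\begin{pmatrix}s\sqrt{n+2}&-1\\1&0\end{pmatrix}\]
The powers of this matrix grow at most linearly, uniformly for $s\in I$. By grouping the transfer matrices in long blocks, we see that for each $\varepsilon>0$ we have $|\pi_k(s)|=O((1+\varepsilon)^k)$, uniformly on some complex neighborhood of $I$. Hence the series
\[f(s,s')=\sum_{k,l}c_{kl}\pi_k(s)\pi_l(s')\]
defines an analytic function near $I\times I$. By comparing moments, $\nu=f\cdot(\mu\otimes\mu)$.

Since $y\neq0$, the function $f$ is not identically zero. So its zero set in $I\times I$ is Lebesgue null, and hence $\mu\otimes\mu$-null by Theorem \ref{law}. Thus $\nu$ is equivalent to $\mu\otimes\mu$, and $y$ generates a copy of $L^2(A)\otimes L^2(A)$. Such vectors $y$ are dense in $L^2(M)\ominus L^2(A)$, so it remains to find infinitely many mutually orthogonal copies.

For $k\geq1$, the vector $\xi_k=(e_2+ie_3)^{\otimes k}$ belongs to $H_k$. The rotations of the rows $2,3$ fix $A$ pointwise, and act on the elements $u(\xi_k\otimes\xi_k)$ by distinct nontrivial characters. So these elements are orthogonal to $A$, and generate mutually orthogonal bimodules.
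\end{proof}

Next we compare the algebras $A_{e,f}=W^*(u(e\otimes f))$, where $e,f\in\mathbb R^n$ are unit vectors. They are all images of $A$ by automorphisms, so Theorem \ref{main} applies to each of them.

\begin{proposition}\label{lines}
If $E,E'$ are distinct lines, then $\|Q_ayQ_a'\|\to0$ for every $y\in\mathcal A$.
\end{proposition}

\begin{proof}
By Theorem \ref{far} and \eqref{tri}, it is enough to prove that $\|Q_aQ_a'\|\to0$. Consider the seminorm $|X|=\lim_a\|Q_aXQ_a'\|$ on $B(\mathcal F)$, and the corresponding normed quotient space.

Let $e,e'$ be unit vectors spanning the two lines, and put $U=\sqrt{1+q}\,L_e$ and $U'=\sqrt{1+q}\,L_{e'}$. We have $UQ_a=Q_{a+1}U$. By Proposition \ref{su}, the norms of $(U^*U-1)Q_a$ and $(UU^*-1)Q_a$ tend to $0$, and the same holds for $U'$ and $Q_a'$. So the map $Z(X)=U^*XU'$ is an isometry of the quotient space, with inverse $X\to UXU'^*$.

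Let $\gamma=\langle e,e'\rangle\in(-1,1)$. Since $\|(\Lambda-q)Q_a\|\to0$, relation \eqref{basic} becomes:
\[\left(Z^2-(1+q)\gamma Z+q\right)(1)=0\]
The polynomial $w^2-(1+q)\gamma w+q$ has no root of modulus one. Indeed, such a root would satisfy $w+q\bar w=(1+q)\gamma$, which forces $w=\gamma=\pm1$. As $Z$ is an isometry, $Z-w$ is injective whenever $|w|\neq1$. Therefore $|1|=0$, as required.
\end{proof}

\begin{theorem}
The algebras $A_{e,f}$ and $A_{e',f'}$ are unitarily conjugate in $M$ only if $e'=\pm e$ and $f'=\pm f$. None of them is unitarily conjugate to the radial subalgebra.
\end{theorem}

\begin{proof}
By symmetry we may assume that $A_{e,f}=A$ and $e'\neq\pm e$. Put $A'=A_{e',f'}$, and let $\pi_l'$ be its basis of orthonormal polynomials. For $y,z\in\mathcal A$, consider the map from $L^2(A')$ to $L^2(A)$ given by $v\to\mathbb E_A(yvz^*)$. Its matrix has entries $\langle\pi_kz,y\pi_l'\rangle$.

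Formula \eqref{band} holds for these entries, with $Q_ayQ_a'$ on the right. So this is a band matrix whose entries tend to $0$, by Proposition \ref{lines}, and the map is compact. Thus, for a Haar unitary $v\in A'$:
\[\lim_{i\to\infty}\|\mathbb E_A(yv^iz^*)\|_2=0\]
By $L^2$-approximation this holds for all $y,z\in M$. Taking $y=z$ unitary, we see that $yA'y^*$ is not contained in $A$.

The automorphisms $u\to g^tug$ fix $\chi$, and send $A_{e,f}$ to $A_{ge,gf}$. If $A_{e,f}$ were unitarily conjugate to $W^*(\chi)$, then so would be all the $A_{ge,gf}$. This contradicts the first assertion.
\end{proof}

Finally, we transfer the main result to the free unitary quantum group, with generators $v_{ij}$ and von Neumann algebra $M_u$.

\begin{theorem}
For $n\geq3$, the algebra $W^*(v_{ij}^*v_{ij})$ is absorbing in $M_u$. In particular it is maximal amenable and maximal abelian.
\end{theorem}

\begin{proof}
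By \cite{ba2}, the formula $v_{ij}=zu_{ij}$ defines a trace-preserving embedding of $M_u$ into the free product $L(\mathbb Z)*M$, where $z$ is the generator of $L(\mathbb Z)$. We then have $v_{ij}^*v_{ij}=u_{ij}^2$.

Let $N\subset M_u$ be amenable, with $N\cap W^*(u_{ij}^2)$ diffuse. In a tracial free product, an amenable subalgebra which meets one of the components in a diffuse algebra is contained in that component \cite{hou}, \cite{bho}. So $N\subset M$, and then $N\subset W^*(u_{ij})$ by Theorem \ref{main}.

The automorphism $z\to-z$, $u\to-u$ fixes $M_u$ pointwise. Hence $N$ consists of even functions of $u_{ij}$, and so $N\subset W^*(u_{ij}^2)$.
\end{proof}

\section{Concluding remarks}

The assumption $n\geq3$ cannot be dropped. For $n=2$ the algebra $M$ is amenable and noncommutative, so no abelian subalgebra is maximal amenable. In the proof, this assumption is what allows $m=1$ in \eqref{qm}.

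The variables $u_{ij}$ and $\chi$ are two extreme cases of linear forms $\sum a_{ij}u_{ij}$. If the real matrix $a$ has rank at most $n-2$, and the form generates a diffuse algebra, then Theorem \ref{corners} confines every amenable extension of that algebra to the corner determined by $a$. We do not know whether every such form generates a maximal amenable algebra. The first case to consider would be $u_{11}+u_{22}$.

It would also be interesting to have a non-tracial version. There the radial subalgebra is no longer maximal abelian \cite{kwa}, and it is natural to ask whether suitable coordinates can take its place. The same question can be asked for the quantum permutation groups, with $u_{ij}$ replaced by a sum of coordinates over a rectangle.

Finally, our results separate the generator and radial subalgebras only up to unitary conjugacy. We do not know whether some outer automorphism of $M$ carries one onto the other.

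\section{Appendix: a check on moments}

As a test of the normalizations in sections 1--2, we recover from \eqref{jacobi} the first moments of $u_{11}$. The recursion in Proposition \ref{su} gives:
\[\mu_{0,0}=1,\qquad\mu_{0,1}=\frac{n-1}{n},\qquad\mu_{0,2}=\frac{n}{n+1}\]
The first Jacobi coefficients are therefore:
\[b_0^2=\frac1n,\qquad b_1^2=\frac{n-1}{n(n+1)},\qquad b_2^2=\frac{n(n-1)}{(n+1)(n^2-2)}\]
We deduce the following values:
\begin{align*}
h(u_{11}^2)&=b_0^2=\frac1n\\
h(u_{11}^4)&=b_0^2(b_0^2+b_1^2)=\frac{2}{n(n+1)}\\
h(u_{11}^6)&=b_0^2\left((b_0^2+b_1^2)^2+b_1^2b_2^2\right)=\frac{5n-7}{n(n+1)(n^2-2)}
\end{align*}
These agree with the values obtained from the Weingarten formula in the appendix of \cite{bcz}.

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 322} (1996), 241--244.

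\bibitem{ba2}T. Banica, Le groupe quantique compact libre $U(n)$, {\em Comm. Math. Phys.} {\bf 190} (1997), 143--172.

\bibitem{bcz}T. Banica, B. Collins and P. Zinn-Justin, Spectral analysis of the free orthogonal matrix, {\em Int. Math. Res. Not.} (2009), 3286--3309.

\bibitem{bca}R. Boutonnet and A. Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups, {\em Geom. Funct. Anal.} {\bf 25} (2015), 1688--1705.

\bibitem{bho}R. Boutonnet and C. Houdayer, Amenable absorption in amalgamated free product von Neumann algebras, {\em Kyoto J. Math.} {\bf 58} (2018), 583--593.

\bibitem{bve}M. Brannan and R. Vergnioux, Orthogonal free quantum group factors are strongly 1-bounded, {\em Adv. Math.} {\bf 329} (2018), 133--156.

\bibitem{cfr}J. Cameron, J. Fang, M. Ravichandran and S. White, The radial masa in a free group factor is maximal injective, {\em J. Lond. Math. Soc.} {\bf 82} (2010), 787--809.

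\bibitem{dfw}B. Das, U. Franz and X. Wang, Invariant Markov semigroups on quantum homogeneous spaces, {\em J. Noncommut. Geom.} {\bf 15} (2021), 531--580.

\bibitem{fkh}I. Frenkel and M. Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$, {\em Duke Math. J.} {\bf 87} (1997), 409--480.

\bibitem{fve}A. Freslon and R. Vergnioux, The radial MASA in free orthogonal quantum groups, {\em J. Funct. Anal.} {\bf 271} (2016), 2776--2807.

\bibitem{hne}E. Habbestad and S. Neshveyev, Subproduct systems with quantum group symmetry, {\em J. Noncommut. Geom.} {\bf 18} (2024), 93--121.

\bibitem{hou}C. Houdayer, Gamma stability in free product von Neumann algebras, {\em Comm. Math. Phys.} {\bf 336} (2015), 831--851.

\bibitem{iso}Y. Isono, Examples of factors which have no Cartan subalgebras, {\em Trans. Amer. Math. Soc.} {\bf 367} (2015), 7917--7937.

\bibitem{kli}L. Kauffman and S. Lins, {\em Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Princeton University Press (1994).

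\bibitem{kwa}J. Krajczok and M. Wasilewski, On the von Neumann algebra of class functions on a compact quantum group, {\em J. Funct. Anal.} {\bf 283} (2022).

\bibitem{oza}N. Ozawa, A remark on amenable von Neumann subalgebras in a tracial free product, {\em Proc. Japan Acad. Ser. A} {\bf 91} (2015), 104.

\bibitem{pop}S. Popa, Maximal injective subalgebras in factors associated with free groups, {\em Adv. Math.} {\bf 50} (1983), 27--48.

\bibitem{rad}F. R\u adulescu, Singularity of the radial subalgebra of $L(F_N)$ and the Puk\'anszky invariant, {\em Pacific J. Math.} {\bf 151} (1991), 297--306.

\bibitem{vve}S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, {\em Duke Math. J.} {\bf 140} (2007), 35--84.

\bibitem{vwa}R. Vergnioux and X. Wang, Maximal amenability of the radial subalgebra in free quantum group factors, {\tt arXiv:2401.07785}.

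\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{wor}S. L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

\end{thebibliography}

\end{document}
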